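\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\boxprod}{\mathbin{\square}}
\newcommand{\lex}{\mathbin{\bullet}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\gm}{gm}
\DeclareMathOperator{\tw}{tw}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\title{Grid Minors and Planar Minors in Products:\\ Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Morin, Wood and Worley proved that the Cartesian product of two connected $n$-vertex graphs has an $\Omega(\sqrt n)\times\Omega(\sqrt n)$ grid minor. We strengthen this theorem in two ways. First, we find the exact bound: for large $n$, the product has a $k\times k$ grid minor with $k=\floor{\sqrt{2n-1}}$, and the product of two stars has no larger one. Second, we show that the product contains \emph{every} planar graph on at most $cn$ vertices as a minor, for an absolute constant $c>0$. We also determine the optimal grid bound for strong and lexicographic products up to an additive constant.
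\end{abstract}

\section{Introduction}

Treewidth and grid minors are two standard measures of how far a graph is from being a tree. Write $\boxplus_k$ for the $k\times k$ grid on $\{1,\dots,k\}^2$, and $\gm(G)$ for the largest $k$ such that $\boxplus_k$ is a minor of $G$. The treewidth $\tw(G)$ is at least $\gm(G)$ whenever $G$ has an edge. Conversely, the Grid Minor Theorem of Robertson and Seymour~\cite{RS} says that large treewidth forces a large grid minor. Chekuri and Chuzhoy~\cite{CC} showed that treewidth polynomial in $k$ forces $\boxplus_k$. Up to logarithmic factors, Chuzhoy and Tan~\cite{CT} lowered the exponent to $9$, and a recent preprint of Hajiaghayi~\cite{H} lowers it to $6$. Robertson, Seymour and Thomas~\cite{RST} showed that treewidth $\Omega(k^2\log k)$ is sometimes needed.

This paper concerns three products of graphs $G_1$ and $G_2$, each with vertex set $V(G_1)\times V(G_2)$. Vertices $(u_1,u_2)$ and $(v_1,v_2)$ are adjacent
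\begin{itemize}
\item in the \emph{Cartesian product} $G_1\boxprod G_2$ if they are equal in one coordinate and adjacent in the other;
\item in the \emph{strong product} $G_1\boxtimes G_2$ if they are distinct, and equal or adjacent in each coordinate;
\item in the \emph{lexicographic product} $G_1\lex G_2$ if $u_1v_1\in E(G_1)$, or if $u_1=v_1$ and $u_2v_2\in E(G_2)$.
\end{itemize}
Each of these is a subgraph of the next. Products have become a basic tool for planar graphs through the product structure theorem~\cite{DJMMUW}. Their clique minors were studied by Wood~\cite{W11}, and their treewidth by Wood~\cite{W13} and Kaul~\cite{K}, among others.

The closest earlier work is that of Dujmovi\'c, Morin, Wood and Worley~\cite{DMWW}. Their main theorem states that
\begin{equation}\label{old}
\gm(G_1\boxprod G_2)\in\Omega(\sqrt n)
\end{equation}
for all connected graphs $G_1$ and $G_2$ with at least $n$ vertices. Their proof gives a leading constant of roughly $0.03$ in its main case. They also showed that $\gm(S\boxprod T)=\sqrt{2n}+O(1)$ and $\gm(S\lex T)<\sqrt{3n+1}+1$ for a large star $S$ and any $n$-vertex tree $T$. So the order of magnitude in \eqref{old} cannot be raised. We know of no later improvement to \eqref{old}.

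\subsection{Our Results}

Let $G_1$ and $G_2$ be connected graphs with at least $n$ vertices. We prove the following.
\begin{enumerate}
\item If $n$ is sufficiently large, then
\[\gm(G_1\boxprod G_2)\ge\floor{\sqrt{2n-1}}\qquad\text{(see Theorem~\ref{main})},\]
with equality for two $n$-vertex stars (see Theorem~\ref{upper}). For every $n$, we have $\gm(G_1\boxprod G_2)\ge\floor{\sqrt n}$ (see Theorem~\ref{alln}).
\item Every planar graph with at most $cn$ vertices is a minor of $G_1\boxprod G_2$, where $c>0$ is an absolute constant (see Theorem~\ref{planar}).
\item For large $n$, the least possible value of $\gm(G_1\boxtimes G_2)$ is $\floor{\sqrt{2n-1}}$ or one more, and the least possible value of $\gm(G_1\lex G_2)$ is $\sqrt{8n/3}+O(1)$ (see Theorems~\ref{strong} and~\ref{lexi}).
\end{enumerate}

The first result solves the extremal problem behind \eqref{old} exactly for large $n$. The second contains \eqref{old} as the special case of a grid with about $cn$ vertices, and is optimal up to the value of $c$. By comparison, \eqref{old} yields all planar graphs only up to $O(\sqrt n)$ vertices, since some $h$-vertex planar graphs (nested triangles) need a grid of side $\Omega(h)$.

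Section~\ref{prelim} fixes terminology. Sections~\ref{lower} and~\ref{upp} prove the lower and upper bounds in the first result. Section~\ref{pl} treats planar minors, Section~\ref{other} treats the other two products, and Section~\ref{open} lists open problems.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and $N(v)$ is the set of neighbours of $v$. We write $H\preceq G$ if $H$ is a minor of $G$. Equivalently, $G$ contains a \emph{model} of $H$: disjoint non-empty connected \emph{branch sets}, one for each vertex of $H$, such that adjacent vertices of $H$ have branch sets joined by an edge. The Cartesian product is commutative and is minor-monotone in each factor. A connected graph with at least $n$ vertices contains an $n$-vertex tree, so all our lower bounds need only be proved for two $n$-vertex trees.

Consider a rooted tree $T$ with root $r$. Every vertex counts as its own ancestor and descendant; the other ancestors are \emph{proper}. A \emph{branch} is a component of $T-r$. An ordering of a set of vertices is \emph{top-down} if no vertex precedes one of its proper ancestors. Two vertices are \emph{related} if one is an ancestor of the other. Two sets of vertices are \emph{completely related} if each vertex of one is related to each vertex of the other, and \emph{unrelated} if no such pair is related. A path is \emph{vertical} if its vertices are pairwise related. The \emph{height} of $v$ is the largest number of vertices in a vertical path with top vertex $v$. Distinct vertices of equal height are not related.

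Let $S_{\ell,p}$ be the tree formed from $\ell$ disjoint $p$-vertex paths by joining one end of each to a new vertex. One case of our main proof uses the following result. (Numbered references to \cite{DMWW} follow the arXiv version.)

\begin{lem}[{\cite[Lemma 6]{DMWW}}]\label{tiles}
Let $s$ and $p$ be positive integers. Suppose that a rooted tree $T$ has $s^2$ disjoint vertical paths on $6p$ vertices each, every two of which are completely related or unrelated. Then $\gm(T\boxprod S_{5s^2,2p})\ge sp$.
\end{lem}

\section{The Lower Bound}\label{lower}

\subsection{Bipartite Minors in Products of Trees}

Our models of a bipartite graph place one colour class in copies of $T_2$ and the other in copies of $T_1$. When $T_1$ is a star, this is the construction of \cite[Lemma 14]{DMWW}. The next lemma makes every non-root vertex of $T_1$ available, and not just the leaves.

\begin{lem}\label{key}
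Let $H$ be a bipartite graph with colour classes $A$ and $B$, where no vertex of $A$ is isolated. Let $T_1$ be a tree with root $r$, and let $T_2$ be a tree. Let $x\colon A\to V(T_1)\setminus\{r\}$ be a map and $y\colon B\to V(T_2)$ an injection. For $a\in A$, let $Y_a$ be the smallest subtree of $T_2$ containing $y(N(a))$. Suppose that for all distinct $a,a'\in A$:
\begin{enumerate}
\item[\textup{(i)}] if $x(a)=x(a')$, then $Y_a$ and $Y_{a'}$ are disjoint;
\item[\textup{(ii)}] if $x(a)$ is a proper ancestor of $x(a')$, then $Y_a$ contains no vertex of $y(N(a'))$.
\end{enumerate}
Then $H\preceq T_1\boxprod T_2$.
\end{lem}

\begin{proof}
For $b\in B$, let $X_b$ consist of $r$ and all proper ancestors of the vertices in $x(N(b))$. This set induces a subtree of $T_1$. Give $a\in A$ the branch set $\{x(a)\}\times V(Y_a)$, and give $b\in B$ the branch set $X_b\times\{y(b)\}$. These sets are connected.

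The branch sets for $A$ are disjoint by (i), and those for $B$ are disjoint since $y$ is injective. Suppose that the branch sets of $a\in A$ and $b\in B$ meet. Then $y(b)\in V(Y_a)$ and $x(a)\in X_b$. As $x(a)\ne r$, the vertex $x(a)$ is a proper ancestor of $x(a')$ for some $a'\in N(b)$, contrary to (ii).

Finally, let $ab\in E(H)$ with $a\in A$, and let $z$ be the parent of $x(a)$. The edge from $(x(a),y(b))$ to $(z,y(b))$ joins the branch sets of $a$ and $b$.
\end{proof}

Condition (ii) can be enforced without knowing the shape of $T_2$. Suppose that $B$ is linearly ordered and $T_2$ is rooted. Call the injection $y$ \emph{monotone} if $b<b'$ whenever $y(b)$ is a proper ancestor of $y(b')$. If $|B|\le|T_2|$, then any top-down ordering of $T_2$ gives a monotone injection. For $a,a'\in A$, write $a\ll a'$ if every neighbour of $a$ precedes every neighbour of $a'$.

\begin{obs}\label{mono}
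If $y$ is monotone and $a\ll a'$, then $Y_a$ contains no vertex of $y(N(a'))$.
\end{obs}

\begin{proof}
If $y(b')\in V(Y_a)$, then $y(b')$ is an ancestor of $y(b)$ for some $b\in N(a)$. Hence $b'\le b$, so $b'\notin N(a')$.
\end{proof}

In the rest of this section, $H=\boxplus_k$. We let $A$ be the set of vertices $(i,j)$ with $i+j$ odd, and $B$ the set with $i+j$ even. Thus $|A|=\floor{k^2/2}$ and $|B|=\lceil k^2/2\rceil$. The vertex $(i,j)$ lies in row $i$ and column $j$.

\subsection{Trees Have Well-Spaced Orderings}

In a natural ordering of the grid, $a\ll a'$ holds as soon as $a'$ comes sufficiently long after $a$. We therefore want to order $T_1$ so that related vertices are far apart. The following argument is a form of list scheduling for trees, in the spirit of Hu~\cite{Hu}.

\begin{lem}\label{peel}
Let $T$ be a rooted tree and $g$ a positive integer. There is a subtree $R$ that contains the root and has fewer than $g$ non-root leaves, and an ordering $v_1,\dots,v_t$ of $V(T)\setminus V(R)$, such that $j-i\ge g$ whenever $v_i$ is a proper ancestor of $v_j$.
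\end{lem}

\begin{proof}
Take a longest sequence $u_1,\dots,u_t$ of distinct non-root vertices in which every child of each $u_i$ equals $u_j$ for some $j\le i-g$. Its set of terms is closed under taking descendants, so the other vertices induce a subtree $R$ containing the root.

Let $w$ be a non-root leaf of $R$. All children of $w$ are in the sequence, but $w$ cannot be appended to it. So $w$ has a child among the last $g-1$ terms. Distinct vertices have no common child, so there are at most $g-1$ such leaves. Now put $v_i:=u_{t+1-i}$.
\end{proof}

This already gives a short proof of \eqref{old} with leading constant $1$.

\begin{thm}\label{alln}
If $G_1$ and $G_2$ are connected graphs with at least $n\ge1$ vertices, then $\gm(G_1\boxprod G_2)\ge\floor{\sqrt n}$.
\end{thm}

\begin{proof}
Let $T_1$ and $T_2$ be $n$-vertex trees, and let $k:=\floor{\sqrt n}$. If both trees contain a $k$-vertex path, we are done. So assume that $T_1$ does not; in particular $k\ge2$. Root $T_1$ at a centre, so that every vertex is within distance $(k-1)/2$ of the root. Apply Lemma~\ref{peel} to $T_1$ with $g=k+1$. Then $|R|\le1+k(k-1)/2\le k^2/2$, so $t\ge k^2/2\ge|A|$.

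Order the grid row by row, and let $a_1,a_2,\dots$ be the vertices of $A$ in this order. Adjacent vertices are at most $k$ positions apart. Any $2k$ consecutive positions contain exactly $k$ vertices of $A$. So if $j-i\ge k+1$, then $a_j$ comes more than $2k$ positions after $a_i$, and $a_i\ll a_j$. Put $x(a_i):=v_i$, and let $y$ be monotone. The result follows from Observation~\ref{mono} and Lemma~\ref{key}.
\end{proof}

\subsection{The Product of Two Large Trees}

For the exact bound there are no vertices to spare. Throughout this subsection, let
\[k\ge10^{17},\qquad n:=\floor{k^2/2}+1,\qquad g:=6k,\qquad m:=\floor{n/100},\]
and let $T_1$ and $T_2$ be $n$-vertex trees. Note that $|A|=n-1$ and $|B|\le n$.

We use a different ordering of the grid. The $s$th \emph{strip} consists of rows $3s-2$, $3s-1$ and $3s$; the last strip may have fewer rows. Order the grid by strip, then by column, then by row. Call $(i,j)$ \emph{special} if $i$ is the middle row of a three-row strip and $j\equiv i+1\pmod4$. Special vertices belong to $A$.

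\begin{obs}\label{strips}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] Let $Z_1,Z_2,\dots$ be disjoint non-empty subsets of $A$, each within one strip, listed in the order of their strips. If $j-i\ge g$, then $a\ll a'$ for all $a\in Z_i$ and $a'\in Z_j$.
\item[\textup{(b)}] The special vertices are totally ordered by $\ll$. There are at least $n/8$ of them, and they include $m$ disjoint pairs, each within one strip.
\end{enumerate}
\end{obs}

\begin{proof}
A strip contains at most $2k$ vertices of $A$. So in (a), the strip of $a'$ comes at least three after the strip of $a$. Every edge lies within one strip or joins consecutive strips, so $a\ll a'$.

The neighbours of a special vertex $(i,j)$ lie in its own strip, in columns $j-1$, $j$ and $j+1$. Special vertices in the same strip are at least four columns apart. Hence any two special vertices are comparable under $\ll$. Each of the $\floor{k/3}$ three-row strips has at least $\floor{k/4}$ special vertices, and $\floor{k/3}\floor{k/4}\ge n/8$ and $\floor{k/3}\floor{k/8}\ge m$.
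\end{proof}

Call a branch \emph{big} if it has at least four vertices, and \emph{small} otherwise. An $n$-vertex tree is \emph{nearly a star} if it can be rooted so that its big branches have at most $n/8$ vertices in total. In such a tree we can use every non-root vertex.

\begin{lem}\label{nearstar}
If $T_1$ is nearly a star, then $\boxplus_k\preceq T_1\boxprod T_2$.
\end{lem}

\begin{proof}
Root $T_1$ as in the definition, root $T_2$ arbitrarily, and let $y$ be monotone. By Lemma~\ref{key} and Observation~\ref{mono}, it suffices to find a bijection $x$ from $A$ to the non-root vertices of $T_1$ such that $a\ll a'$ whenever $x(a)$ is a proper ancestor of $x(a')$. For this, it is enough to partition $A$ into $\ll$-chains whose sizes are the sizes of the branches: each chain is then mapped to its branch following a top-down ordering.

By Observation~\ref{strips}(b), the chains for the big branches can be formed from special vertices. Let $a_1,\dots,a_t$ be the remaining vertices of $A$ in the grid order, so $t\ge 7n/8-1\ge5g$. By Observation~\ref{strips}(a), we have $a_i\ll a_j$ if $j-i\ge g$.

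To form the other chains we use McNaughton's wrap-around rule~\cite{McN}. List $1,\dots,t$ one residue class modulo $g$ at a time, each class in increasing order. Cut this list into consecutive blocks whose sizes are those of the small branches. A block has at most three terms and a class has at least five, so a block meets at most two classes. Terms in the same class differ by at least $g$. If a block meets two classes, then its terms in the first exceed $t-2g$ and its terms in the second are at most $2g$, so they differ by more than $t-4g\ge g$. Thus every block indexes a $\ll$-chain.
\end{proof}

If $T_2$ is not nearly a star, then many pairs of vertices of $A$ can share a copy of $T_2$. This pays for the subtree $R$ discarded in Lemma~\ref{peel}, provided that $R$ is small.

\begin{lem}\label{share}
Suppose that $T_2$ is not nearly a star. Suppose also that Lemma~\ref{peel}, applied to some rooting of $T_1$ with $g=6k$, gives a subtree $R$ with $|R|\le m$. Then $\boxplus_k\preceq T_1\boxprod T_2$.
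\end{lem}

\begin{proof}
Root $T_2$ at a centroid, so that each branch has at most $n/2$ vertices. The big branches have more than $n/8$ vertices in total. Let $\mathcal D$ be a minimal collection of big branches with at least $n/8$ vertices in total. By minimality, this total is at most $5n/8$. Let $U$ be the set of non-root vertices in no member of $\mathcal D$, so $|U|\ge3n/8-1\ge4m$. Since $\floor{d/4}\ge d/7$ for integers $d\ge4$, and $n/56\ge m$, there are disjoint $4$-element sets $Q_1,\dots,Q_m$, each within one member of $\mathcal D$.

Choose pairs $\{a_1,a'_1\},\dots,\{a_m,a'_m\}$ of special vertices as in Observation~\ref{strips}(b). These $2m$ vertices have pairwise disjoint neighbourhoods, since they are totally ordered by $\ll$. None of them is adjacent to $(1,1)$, which is the first vertex of $B$. As $|B|\le n$, there is an injection $B\to V(T_2)$ that sends $(1,1)$ to the root, each $N(a_i)$ into $Q_i$, and each $N(a'_i)$ into $U$. Within each branch, reassign the vertices of $B$ sent there so that they follow a top-down ordering of the branch. The resulting injection $y$ is monotone.

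No vertex of $B$ has changed branch. So $Y_{a_i}$ lies in a member of $\mathcal D$, whereas $Y_{a'_i}$ lies in the subtree induced by $U$ and the root. Hence $Y_{a_i}$ and $Y_{a'_i}$ are disjoint.

Partition $A$ into the $m$ pairs and singletons, and list the parts as $Z_1,\dots,Z_{n-1-m}$ in the order of their strips. The ordering $v_1,\dots,v_t$ from Lemma~\ref{peel} has $t=n-|R|\ge n-m$ terms. Put $x(a):=v_i$ for $a\in Z_i$. Condition (i) of Lemma~\ref{key} was checked above. If $v_i$ is a proper ancestor of $v_j$, then $j-i\ge g$, so condition (ii) follows from Observations~\ref{strips}(a) and~\ref{mono}.
\end{proof}

In the remaining case both trees have many vertices on long paths, and Lemma~\ref{tiles} applies.

\begin{lem}\label{long}
Let $R_1$ and $R_2$ be rooted trees, each with more than $m$ vertices and fewer than $6k$ non-root leaves. Then $\boxplus_k\preceq R_1\boxprod R_2$.
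\end{lem}

\begin{proof}
Let $p:=\floor{k/14400}$ and $s:=15000$, so $sp\ge k$ and $k\ge s^4$. Consider $R\in\{R_1,R_2\}$. We have $|R|>n/100>k^2/200$. Vertices of equal height have distinct leaves below them, so each height occurs fewer than $6k$ times. Thus at most $36pk\le k^2/400$ vertices have height less than $6p$, and more than $k^2/400$ have height at least $6p$.

We claim that $R$ contains
\begin{enumerate}
\item[(a)] a vertical path on $6ps^2$ vertices, or
\item[(b)] $5s^2$ pairwise unrelated vertical paths on $6p$ vertices each.
\end{enumerate}
If (a) fails, then all heights are less than $6ps^2$. So some height $h\ge6p$ occurs at least
\[\frac{k^2}{2400ps^2}\ge\frac{6k}{s^2}\ge5s^2\]
times. Paths descending from the vertices of height $h$ give (b).

If both trees satisfy (a), then both contain a $k$-vertex path and we are done. So assume that $R_2$ satisfies (b). Contracting the subtree formed by the proper ancestors of the top vertices of these paths shows that $S_{5s^2,2p}\preceq R_2$. The tree $R_1$ satisfies the hypothesis of Lemma~\ref{tiles}: in case (a), cut the path into $s^2$ equal pieces, and in case (b), take any $s^2$ of the paths. Hence $\gm(R_1\boxprod R_2)\ge sp\ge k$.
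\end{proof}

\begin{thm}\label{main}
Let $k\ge10^{17}$. If $G_1$ and $G_2$ are connected graphs, each with more than $k^2/2$ vertices, then $\boxplus_k\preceq G_1\boxprod G_2$. Consequently, if $n\ge10^{34}$ and both graphs have at least $n$ vertices, then
\[\gm(G_1\boxprod G_2)\ge\floor{\sqrt{2n-1}}.\]
\end{thm}

\begin{proof}
Let $T_i$ be a tree in $G_i$ with $\floor{k^2/2}+1$ vertices. If either tree is nearly a star, use Lemma~\ref{nearstar}. Otherwise, root both trees and apply Lemma~\ref{peel} with $g=6k$ to obtain subtrees $R_1$ and $R_2$. If one of these has at most $m$ vertices, use Lemma~\ref{share}. If neither does, use Lemma~\ref{long}. For the second statement, note that $k=\floor{\sqrt{2n-1}}$ satisfies $n>k^2/2$.
\end{proof}

\section{Upper Bound}\label{upp}

The upper bound $\sqrt{2n}+1$ is already in \cite[Lemma 16]{DMWW}. For two stars we sharpen it to match Theorem~\ref{main}.

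\begin{thm}\label{upper}
If $S$ is a star with $n\ge13$ vertices, then $\gm(S\boxprod S)\le\floor{\sqrt{2n-1}}$.
\end{thm}

\begin{proof}
Let $r$ be the centre of $S$ and $L$ its set of leaves. Put $Z_1:=L\times\{r\}$, $Z_2:=\{r\}\times L$ and $Z:=Z_1\cup Z_2\cup\{(r,r)\}$, so $|Z|=2n-1$. The sets $Z_1$, $Z_2$ and $L\times L$ are independent. Each vertex of $L\times L$ has exactly two neighbours, one in $Z_1$ and one in $Z_2$.

Since $\sqrt{2n-1}\ge5$, it suffices to consider a model of $\boxplus_k$ with $k\ge6$ and to show that $k^2\le|Z|$. The \emph{weight} of a grid vertex is the number of vertices of $Z$ in its branch set. A vertex of weight $0$ has a single vertex of $L\times L$ as its branch set, so it is a corner of the grid.

Say that a grid vertex has \emph{type} $i$ if it has weight $1$ and its branch set meets $Z_i$. Its branch set then consists of a vertex $z\in Z_i$ and some neighbours of $z$ in $L\times L$. No edge joins two disjoint sets of this form, so vertices of the same type are not adjacent.

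We claim that if a corner has weight $0$, then the $3\times3$ block at that corner contains a vertex of weight at least $2$. Suppose that this fails at $(1,1)$. Then the other eight vertices of the block have weight $1$. The vertex representing $(1,1)$ has one neighbour in $Z_1$ and one in $Z_2$, so $u:=(1,2)$ and $v:=(2,1)$ have different types. Consider the internally disjoint paths
\[u,(2,2),v\qquad\text{and}\qquad u,(1,3),(2,3),(3,3),(3,2),(3,1),v.\]
At most one branch set contains $(r,r)$, so on one of these paths every vertex has a type. The types alternate along it, and its length is even. So $u$ and $v$ have the same type, a contradiction.

The four corner blocks are disjoint. Hence the total weight is at least $k^2$, and $k^2\le|Z|$.
\end{proof}

\section{Planar Minors}\label{pl}

We now apply Lemma~\ref{key} to arbitrary planar graphs. We need three known results about an $h$-vertex planar graph $H$.
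\begin{enumerate}
\item[(P1)] $H$ is a minor of $\boxplus_{14h}$ (Robertson, Seymour and Thomas~\cite{RST}).
\item[(P2)] There is an ordering of $V(H)$ and a partition of $E(H)$ into four \emph{stacks}, such that no stack contains edges $uv$ and $u'v'$ with $u<u'<v<v'$ (Yannakakis~\cite{Y}).
\item[(P3)] There is a partition of $V(H)$ into at most $225$ linearly ordered independent sets, called \emph{tracks}, such that there are no edges $uv$ and $u'v'$ with $u<u'$ in one track and $v'<v$ in another. (A constant bound is due to Dujmovi\'c et al.~\cite{DJMMUW}, and the value $225$ to Pupyrev~\cite{P}.)
\end{enumerate}

Let $q:=4\binom{225}{2}=100800$. A \emph{layout} of a graph $H$ on a tree $T$ is an injection $y\colon V(H)\to V(T)$ together with a partition of $E(H)$ into at most $q$ linearly ordered \emph{pages}, with the following property. If $uv$ precedes $u'v'$ in a page, then the path from $y(u)$ to $y(v)$ in $T$ contains neither $y(u')$ nor $y(v')$. A rooted tree is \emph{$t$-wide} if it has $q$ pairwise unrelated sets of non-root vertices, each of size at least $t$.

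\begin{lem}\label{pages}
If $T_1$ is $|E(H)|$-wide and $H$ has a layout on $T_2$, then $H\preceq T_1\boxprod T_2$.
\end{lem}

\begin{proof}
Subdivide each edge of $H$ once. The result is bipartite with classes $A=E(H)$ and $B=V(H)$. Let $x$ map the $i$th page injectively into the $i$th unrelated set of $T_1$, following a top-down ordering. If $x(e)$ is a proper ancestor of $x(e')$, then $e$ precedes $e'$ in a common page. So Lemma~\ref{key} applies.
\end{proof}

\begin{lem}\label{wide}
Every $n$-vertex rooted tree $T$ either contains a path with more than $n/(8q)$ vertices or is $n/(4q)$-wide.
\end{lem}

\begin{proof}
Suppose that there is no such path, and let $t:=n/(4q)$. The vertices with more than $t$ descendants induce a subtree $R$ containing the root. The vertices with no child in $R$, among those of $R$, have disjoint sets of descendants, so there are at most $4q$ of them. Thus $R$ is a union of at most $4q$ paths, and $|R|\le n/2$.

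The components of $T-V(R)$ are pairwise unrelated. Each has at most $t$ vertices, and together they have at least $n/2=2qt$ vertices. So we can greedily form $q$ disjoint groups of components, each with at least $t$ and fewer than $2t$ vertices.
\end{proof}

\begin{lem}\label{layout}
Let $H$ be a planar graph of maximum degree at most $3$. If a rooted tree $T$ contains a path on $|H|$ vertices or is $|H|$-wide, then $H$ has a layout on $T$.
\end{lem}

\begin{proof}
By Vizing's theorem, $E(H)$ can be partitioned into four matchings.

Suppose first that $T$ contains the path. Place $V(H)$ along it in the ordering from (P2). Take as pages the $16$ intersections of a stack with a matching, and order each page by non-decreasing distance between the ends of its edges. If an end of $e'$ lies between the ends of another edge $e$ in the same page, then both ends of $e'$ lie strictly between the ends of $e$. So $e'$ precedes $e$, as required.

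Now suppose that $T$ is $|H|$-wide. Map the tracks from (P3) into distinct unrelated sets, each following a top-down ordering. For each pair of tracks and each matching, form a page from the edges of that matching between those tracks. This gives at most $q$ pages. By (P3), the two tracks induce the same order on the page, and we use that order.

Let $uv$ precede $u'v'$ in a page, with $u<u'$ in one track and $v<v'$ in the other. Every vertex on the path from $y(u)$ to $y(v)$ is an ancestor of $y(u)$ or of $y(v)$. But $y(u')$ is not an ancestor of $y(u)$, by the top-down ordering, and it is not related to $y(v)$. So $y(u')$ is not on the path, and by symmetry neither is $y(v')$.
\end{proof}

\begin{thm}\label{planar}
If $G_1$ and $G_2$ are connected graphs with at least $n$ vertices, then every planar graph with at most $10^{-8}n$ vertices is a minor of $G_1\boxprod G_2$.
\end{thm}

\begin{proof}
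Let $T_i$ be a rooted $n$-vertex tree in $G_i$, and let $H_0$ be a planar graph with $h\le10^{-8}n$ vertices. Then $14h\le n/(8q)$. If both trees contain a path with more than $n/(8q)$ vertices, we are done by (P1). Otherwise, by Lemma~\ref{wide}, we may assume that $T_1$ is $n/(4q)$-wide.

In a plane drawing of $H_0$, replace each vertex of degree $d\ge4$ by a $d$-vertex path whose vertices inherit one incident edge each, in cyclic order. This gives a planar graph $H$ with $H_0\preceq H$, maximum degree at most $3$, at most $6h$ vertices, and at most $9h$ edges. By Lemmas~\ref{wide} and~\ref{layout}, $H$ has a layout on $T_2$. Since $T_1$ is $|E(H)|$-wide, Lemma~\ref{pages} gives $H\preceq T_1\boxprod T_2$.
\end{proof}

The linear bound is optimal by Theorem~\ref{upper}. Planarity cannot be relaxed either, since the product of two paths is planar.

\section{Strong and Lexicographic Products}\label{other}

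Theorem~\ref{main} is also tight, to within $1$, for the strong product.

\begin{thm}\label{strong}
For $n\ge10^{34}$, the minimum of $\gm(G_1\boxtimes G_2)$ over connected $n$-vertex graphs $G_1$ and $G_2$ lies between $\floor{\sqrt{2n-1}}$ and $\floor{\sqrt{2n+7}}$.
\end{thm}

\begin{proof}
The lower bound follows from Theorem~\ref{main}. For the upper bound, use the notation from the proof of Theorem~\ref{upper}, and consider a model of $\boxplus_k$ in $S\boxtimes S$. The set $L\times L$ is still independent, and each of its vertices has three neighbours, one of which is $(r,r)$. So a grid vertex of weight $0$ is either a corner, or a neighbour of the grid vertex whose branch set contains $(r,r)$. There are at most eight such vertices, so $k^2\le2n-1+8$.
\end{proof}

For the lexicographic product the leading constant is different.

\begin{thm}\label{lexi}
The minimum of $\gm(G_1\lex G_2)$ over connected $n$-vertex graphs $G_1$ and $G_2$ is $\sqrt{8n/3}+O(1)$.
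\end{thm}

\begin{proof}
For the upper bound we count edges, as in \cite[Lemma 9]{DMWW}. Let $S$ be the $n$-vertex star with centre $r$, and take a model of $\boxplus_k$ in $S\lex S$. Let $X$ be the set of grid vertices whose branch sets meet $\{r\}\times V(S)$, so $|X|\le n$. The graph $\boxplus_k-X$ is a minor of a disjoint union of stars, so each of its components is a star with at most four edges. Hence
\[2k(k-1)\le4|X|+\tfrac45(k^2-|X|)\le\tfrac45k^2+\tfrac{16}5n.\]
This gives $k(k-\frac53)\le\frac83n$, so $k\le\sqrt{8n/3}+\frac53$.

For the lower bound, let $T_1$ and $T_2$ be $n$-vertex trees with $n$ large. Put $k:=\floor{\sqrt{8n/3}}-C$ for a constant $C$. Then $n\ge\frac38k^2+\frac34Ck$, and we choose $C$ large enough to absorb the $O(k)$ terms below.

Suppose that $T_1$ is not a star, so it contains a $4$-vertex path. Then $T_1\lex T_2$ contains disjoint $n$-element sets $V_1,\dots,V_4$ with consecutive sets completely joined. Assign the diagonals $i+j=k+1,k,k-1,\dots$ alternately to $V_2$ and $V_1$. Assign the diagonals $i+j=k+2,k+3,\dots$ alternately to $V_3$ and $V_4$. Each set receives $k^2/4+O(k)\le n$ vertices, and adjacent vertices go to consecutive sets. So $\boxplus_k$ is a subgraph of the product.

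Now suppose that $T_1$ is a star. Then the product has $n$ vertices completely joined to $n-1$ disjoint copies of $T_2$. It suffices to find an independent set $X$ in $\boxplus_k$, with $|X|\le n$, such that $\boxplus_k-X$ has at most $n-1$ components, each a minor of $T_2$.

If $T_2$ has at least four leaves, then $K_{1,4}\preceq T_2$. Let $D$ be the set of vertices $(i,j)$ with $i$ even and $j\equiv i\pmod4$. Let $X$ be the set of vertices outside $D$ with even coordinate sum. A vertex with odd coordinate sum has at most one neighbour in $D$, and exactly one unless it is on the boundary. So $\boxplus_k-X$ consists of $k^2/8+O(k)$ stars with at most four edges each, and $|X|=\frac38k^2+O(k)\le n$.

If $T_2$ has at most three leaves, then it contains a path on at least $n/3\ge2k$ vertices. As in \cite[Lemma 18]{DMWW}, let $X$ be the set of vertices $(i,j)$ with $i\equiv j\pmod3$. Then $|X|=k^2/3+O(k)\le n$, and $\boxplus_k-X$ consists of $O(k)$ paths with at most $2k$ vertices each.
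\end{proof}

\section{Open Problems}\label{open}

We have not tried to optimize the threshold in Theorem~\ref{main}. Does $\gm(G_1\boxprod G_2)\ge\floor{\sqrt{2n-1}}$ hold for every $n$? Below the threshold, our best bound is the one in Theorem~\ref{alln}.

The constant in Theorem~\ref{planar} is small mainly because of the number of tracks in (P3), while two stars show that it cannot exceed $2$. What is the best possible constant?

Finally, our extremal examples have vertices of linear degree. Does the Cartesian product of two $n$-vertex trees of bounded degree always have an $\Omega(n)\times\Omega(n)$ grid minor?

\end{document}
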